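\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Simpler and Sparser Online Reachability Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{reachability preserver} for $p$ demand pairs in an $n$-node directed graph $G$ is a subgraph that connects every demand pair that $G$ connects.
Bodwin and Le showed that, when the pairs are revealed online, a greedy rule maintains a preserver with $O(n^{0.72}p^{0.56}+n^{0.6}p^{0.7}+n)$ edges.
Their analysis is a long recursion on random subsystems of paths.
We replace it with a self-contained double count of about two pages. For the same greedy rule, we obtain:
\begin{itemize}
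\item Their theorem at full strength, with slightly better exponents and without the $n^{o(1)}$ factors in its exact form.
\item The bound
$$|E(H)| \le O\left(\big(n^{3/4}p^{1/2}+n^{1/2}p^{3/4}\big)\log^{1/4} n+n\right)$$
on the preserver $H$. At $p=n$ this lowers the exponent from about $1.299$ to $1.25$, which also improves on their \emph{offline} bound.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper is about the number of edges needed to keep prescribed pairs of nodes connected in a directed graph.

\begin{definition}[Reachability Preservers]
Let $G=(V,E)$ be a directed graph and let $P\subseteq V\times V$ be a set of \emph{demand pairs}.
A subgraph $H$ of $G$ is a \emph{reachability preserver} if it contains an $s\leadsto t$ path for each $(s,t)\in P$ for which $G$ does.
\end{definition}

Throughout, $n=|V|$ and $p=|P|$, so $p\le n^2$.
In the \textbf{offline} model, $G$ and $P$ are both known from the start.
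Here Abboud and Bodwin \cite{AB18} showed that $O((np)^{2/3}+n)$ edges suffice, and Bodwin, Hoppenworth, and Trabelsi \cite{BHT23} improved this polynomially.
In the \textbf{online} model, only $G$ is known from the start.
Each round reveals one demand pair, which must be connected in that round. Edges are never removed, and $p$ is not announced.

The work of Coppersmith and Elkin \cite{CE06} implies an online bound of $O(\min\{np^{1/2},n^{1/2}p\}+n)$.
The main theorem of Bodwin and Le is the following improvement.

\begin{theorem}[Online Pairwise Reachability Preservers \cite{BL24}]\label{thm:bl}
Let $\alpha=0.70086\ldots$ be the root of $4x^3-13x^2+10x-2$ nearest to $0.7$.
A deterministic polynomial-time online algorithm, which is not told $p$, maintains a reachability preserver $H$ with
$$|E(H)|\le O\left(n^{\frac{2+\alpha}{3+\alpha}+o(1)}p^{\frac{2}{3+\alpha}}+n^{2-2\alpha+o(1)}p^{\alpha}+n\right)$$
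and with $|E(H)|\le O(n^{0.72}p^{0.56}+n^{0.6}p^{0.7}+n)$.
\end{theorem}

Their algorithm, \texttt{forwards-growth}, is very simple, but its analysis \cite[Appendix A]{BL24} is not, and we know of no other proof.
We give a short analysis of the same algorithm. It yields two bounds.

\begin{theorem}[Pairwise Bound Without Logarithms]\label{thm:nolog}
For every fixed $0<\gamma<1$, \texttt{forwards-growth} maintains a reachability preserver $H$ with
$$|E(H)|\le O\left(n^{\frac{2+\gamma}{3+\gamma}}p^{\frac{2}{3+\gamma}}+n^{\frac{4}{6+\gamma}}p^{\frac{4+\gamma}{6+\gamma}}+n\right).$$
\end{theorem}

\begin{theorem}[Pairwise Bound With Better Exponents]\label{thm:log}
The same preserver satisfies
$$|E(H)|\le O\left(\big(n^{3/4}p^{1/2}+n^{1/2}p^{3/4}\big)\log^{1/4}n+n\right).$$
\end{theorem}

Theorem \ref{thm:nolog} with $\gamma=3/4$ implies both bounds of Theorem \ref{thm:bl}, for all $n$ and $p$.
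Theorem \ref{thm:log} is polynomially stronger than Theorem \ref{thm:bl} when $p=n^c$, for any fixed $1/2<c<2$.
The proofs use no outside results.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lccc}
\textbf{Bound on $|E(H)|$} & \textbf{Offline} & \textbf{Online} & \textbf{Citation}\\
\hline
$O(\min\{np^{1/2},n^{1/2}p\}+n)$ & \checkmark & \checkmark & \cite{CE06} (implicit)\\
$O(n^{2/3}p^{2/3}+n)$ & \checkmark & & \cite{AB18}\\
$O(n^{3/4}p^{1/2}+n^{5/8}p^{11/16}+n)$ & \checkmark & & \cite{BHT23}\\
$O(n^{3/4}p^{1/2}+n^{2-\sqrt2+o(1)}p^{1/\sqrt2}+n)$ & \checkmark & & \cite{BL24}\\
$O(n^{0.72}p^{0.56}+n^{0.6}p^{0.7}+n)$ & \checkmark & \checkmark & \cite{BL24}\\
\hline
$O(n^{11/15}p^{8/15}+n^{16/27}p^{19/27}+n)$ & \checkmark & \checkmark & Theorem \ref{thm:nolog}, $\gamma=3/4$\\
$O((n^{3/4}p^{1/2}+n^{1/2}p^{3/4})\log^{1/4}n+n)$ & \checkmark & \checkmark & Theorem \ref{thm:log}
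\end{tabular}
\caption{\label{tbl:bounds}Upper bounds for pairwise reachability preservers.}
\end{table}

\subsection{Other Models}

An online algorithm can also be run offline.
In that model, Theorem \ref{thm:log} polynomially improves the bound of \cite{BL24} when $p=n^c$ for fixed $0.8\le c<2$, and it is never worse by more than a factor $O(\log^{1/4}n)$; see Table \ref{tbl:bounds}.

Bodwin and Le also treat the \emph{source-restricted} model, in which all demand pairs start in a set $S$, or all end in $S$.
Their proof there is already short. We include a version of it as a warm-up (Theorem \ref{thm:source}).

\subsection{Organization}

\begin{itemize}
\item Section \ref{sec:prelims} reduces to DAGs and fixes notation.
\item Section \ref{sec:online} describes the algorithm, proves the source-restricted bound, and outlines the pairwise argument and its relation to earlier work.
\item Section \ref{sec:proof} proves Theorems \ref{thm:nolog} and \ref{thm:log}, and deduces Theorem \ref{thm:bl}.
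\end{itemize}

\section{Technical Preliminaries}\label{sec:prelims}

\subsection{The DAG Reduction}

The algorithm begins with a folklore preprocessing step.
In each strongly connected component of $G$, put into $H$ a spanning in-tree and a spanning out-tree with a common root. This costs fewer than $2n$ edges.
Then contract the components, and serve the images of the demand pairs in the resulting DAG.
Whenever a DAG edge is selected, add to $H$ one edge of $G$ that it represents.
Each component is strongly connected in $H$, so paths of selected edges lift to paths in $H$.

All our bounds contain an $O(n)$ term, so from now on $G$ is a DAG on at most $n$ nodes.
The demand pairs are $(s_1,t_1),\dots,(s_p,t_p)$ in order of arrival. Contraction may create repeated pairs, and we allow these.

\subsection{Path System Definitions}

Write $x\preceq y$, and say that $x$ \emph{reaches} $y$, if $x=y$ or $G$ has an $x\leadsto y$ path.
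This is a partial order, and $\prec$ is its strict version.
The words \emph{comparable}, \emph{chain}, and \emph{antichain} refer to this order.

A \emph{path system} $Z$ is a list of possibly empty chains $\pi_1,\dots,\pi_p$, called its \emph{paths}.
Each is read in increasing order, and its consecutive nodes need not be adjacent in $G$.
An \emph{incidence} is a pair $(i,x)$ with $x\in\pi_i$.
We write $\|Z\|$ for the number of incidences, and $\deg(x)$ for the number of incidences at the node $x$.

\section{Online Reachability Preservers}\label{sec:online}

\subsection{The Path Growth Algorithm}

The algorithm and the path system in this subsection are due to Bodwin and Le \cite{BL24}.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\texttt{forwards-growth}, round $j$.
If $s_j\not\preceq t_j$, do nothing.
Otherwise set $x:=s_j$ and repeat the following until $x=t_j$.
\begin{enumerate}
\item If $H$ has no edge $(x,y)$ with $y\preceq t_j$, add to $H$ any such edge of $G$.
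\item Take any edge $(x,y)$ of $H$ with $y\preceq t_j$, and set $x:=y$.
\end{enumerate}}}
\end{center}

The current node always reaches $t_j$ and $G$ is acyclic, so the round traces an $s_j\leadsto t_j$ path in $H$.
With any fixed tiebreaking the algorithm is deterministic and takes polynomial time. It does not use $p$.

Let $\pi_j$ be the set of nodes $x$ at which round $j$ adds an edge $(x,y)$.
This is a chain whose nodes all reach $t_j$. Let $Z=(\pi_1,\dots,\pi_p)$.
The next lemma restates the forbidden-bridge property of \cite{BL24} in the form we need.

\begin{lemma}[Properties of $Z$]\label{lem:z}~
\begin{enumerate}
\item $\|Z\|=|E(H)|$.
\item If $i<j$, $x\in\pi_i\cap\pi_j$, and $x\preceq u\preceq t_j$, then $x$ is the last node of $\pi_i$ that reaches $u$.
\item Two paths of $Z$ share at most one node.
\end{enumerate}
\end{lemma}

\begin{proof}~
\begin{enumerate}
\item Each edge is added once, and a round adds at most one edge leaving each node.
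\item Let $(x,y)$ be the edge added in round $i$.
It was present in round $j$, which still added an edge at $x$. Hence $y\not\preceq t_j$.
A node $x'$ after $x$ on $\pi_i$ satisfies $y\preceq x'$, so it cannot reach $u$.
\item If $x\prec u$ both lay on $\pi_i$ and $\pi_j$, with $i<j$, then $u$ would be a node of $\pi_i$ after $x$ that reaches $u$. This contradicts part 2. \qedhere
\end{enumerate}
\end{proof}

\subsection{Online Source-Restricted Reachability Preservers}

\begin{theorem}[\cite{BL24}]\label{thm:source}
If $P\subseteq V\times S$, then \texttt{forwards-growth} gives $|E(H)|\le O((np|S|)^{1/2}+n)$.
If $P\subseteq S\times V$, the same bound is obtained by running it with all edges and demand pairs reversed.
\end{theorem}

\begin{proof}
It suffices to treat $P\subseteq V\times S$.
A triple $(i,j,x)$ with $i<j$ and $x\in\pi_i\cap\pi_j$ is determined by $i$ and $t_j$.
Indeed, $x$ is the last node of $\pi_i$ that reaches $t_j$, and at most one round with sink $t_j$ adds an edge at $x$.
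So $\sum_x\binom{\deg(x)}{2}\le p|S|$. By Cauchy--Schwarz,
\[\|Z\|-n\le\sum_{x:\,\deg(x)\ge1}(\deg(x)-1)\le(2np|S|)^{1/2}.\qedhere\]
\end{proof}

\subsection{Online Pairwise Reachability Preservers}

This subsection is informal and ignores constant factors.
Think of $d$ as the average degree in $Z$ and of $\ell$ as the average path length.
The bound $(np)^{2/3}$ amounts to $\ell d^2\le p$, and the task is to gain a further polynomial factor on the left.

\paragraph{Recap of \cite{BL24}.}
Following \cite{BHT23}, Bodwin and Le choose a random base path and study the subsystem on the nodes a few steps away from it.
In the online model, the paths leaving the base path can collide.
To control this they sort nodes by collision multiplicity, estimate several moments in four ranges, and bound sums of squared path lengths.
The outcome converts one extremal bound into a slightly better one, and $\alpha$ is the limit of this iteration.

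\paragraph{Our Approach.}
Given a node $u$, mark on each path the last node that reaches $u$, and call the marked incidences the \emph{frontier} of $u$.
We count the union of the frontiers of $k=\min\{d,\ell\}$ nodes in two ways.
\begin{itemize}
\item By Lemma \ref{lem:z}, any $k$ typical nodes have at least $k\ell d^2$ frontier incidences between them.
\item If all $k$ nodes lie in an interval $\{u: w\preceq u\preceq z\}$, then their frontiers are trapped between those of $w$ and $z$.
A pigeonhole argument finds such an interval that traps only $p\log n$ incidences.
\end{itemize}
So $k\ell d^2\le p\log n$, which is Theorem \ref{thm:log}.
This already gives the first bound of Theorem \ref{thm:bl}.
One extra case, with an antichain in place of the interval, removes the $\log n$ and gives Theorem \ref{thm:nolog}.

The saving comes from using the whole order $\preceq$.
The analyses in \cite{BHT23,BL24} use only forbidden configurations of at most four paths, and so they apply to a wider class of abstract path systems. We make no claim about that class.

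\paragraph{Related Ideas.}
The overlap estimate in Lemma \ref{lem:lower} is the source-restricted argument of \cite{AB18,BL24}, and the monotonicity of frontiers is a form of the non-crossing property in \cite{BHT23}.
Finding $d$ nearby nodes that meet $d^2$ paths, and treating them as a small terminal set, is an idea of Bodwin and Vassilevska Williams \cite{BV21} for undirected distance preservers. It was developed further in \cite{CCTY26}.
For that problem, Green-Maimon and Parter \cite{GP26} recently combined a double count with clusters of logarithmic diameter, which play a role similar to our intervals.
The doubling in Lemma \ref{lem:interval} is a variant of ball growing \cite{Awe85}, and ancestor counts are a familiar progress measure in reachability algorithms \cite{Fin18}.

\section{Proof of the Pairwise Bounds}\label{sec:proof}

\subsection{Setup}

Let
$$m:=\|Z\|=|E(H)|,\qquad d:=\left\lfloor\frac{m}{10n}\right\rfloor,\qquad \ell:=\left\lfloor\frac{m}{10p}\right\rfloor.$$
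If $d=0$ or $\ell=0$, then $m\le 10(n+p)$. Theorems \ref{thm:nolog} and \ref{thm:log} then hold, since $p\le n^2$ makes the second term of each bound $\Omega(p)$.
So assume $d,\ell\ge1$, which gives $d=\Theta(m/n)$ and $\ell=\Theta(m/p)$.

\begin{definition}[Rich Nodes]~
\begin{itemize}
\item An incidence $(j,x)$ is \emph{late} if $x$ lies on at least $d$ paths $\pi_i$ with $i<j$.
\item An incidence $(j,u)$ is \emph{deep} if there are at least $2\ell$ late incidences $(j,x)$ with $x\prec u$.
\item A node is \emph{rich} if it has at least $2d$ deep incidences.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:rich}
At least $m/2$ incidences are at rich nodes.
\end{lemma}

\begin{proof}
At most $dn$ incidences are not late.
At most $2\ell p$ are late but not deep.
At most $2dn$ are deep but at a node that is not rich.
These numbers sum to at most $m/2$.
\end{proof}

\subsection{Counting Frontiers}

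\begin{definition}[Frontier]
The \emph{frontier} $\partial U$ of a node set $U$ is the set of incidences $(i,x)$ such that, for some $u\in U$, the node $x$ is the last node of $\pi_i$ that reaches $u$.
\end{definition}

\begin{lemma}[Frontier Lower Bound]\label{lem:lower}
Let $U$ be a set of at most $\ell$ rich nodes, each comparable to at most $d$ other nodes of $U$.
Then $|\partial U|\ge |U|\,\ell d^2$.
\end{lemma}

\begin{proof}
Each $u\in U$ has deep incidences with at least $2d$ paths.
At most $d$ of these contain another node of $U$, since such a node is comparable to $u$ and shares at most one path with it (Lemma \ref{lem:z}, part 3).
Select $d$ of the others.
Over all $u$, this gives a set $J$ of $d|U|$ distinct indices. For $j\in J$, the path $\pi_j$ has exactly one node $u_j$ in $U$, and $(j,u_j)$ is deep.
So the set
$$X_j:=\{x\in\pi_j \ : \ x\prec u_j \text{ and } (j,x)\text{ is late}\}$$
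has at least $2\ell$ nodes.

Fix $j\in J$.
If $x\in X_j$ also lies in $X_{j'}$ for some $j'>j$ in $J$, then by Lemma \ref{lem:z} (part 2), $x$ is the last node of $\pi_j$ that reaches $u_{j'}$.
There are at most $|U|\le\ell$ choices for $u_{j'}$, and hence for $x$.
Thus at least $\ell$ nodes of $X_j$ lie in no later set, and
$$\Big|\bigcup_{j\in J}X_j\Big|\ge \ell|J|=|U|\,\ell d.$$

Finally, each $x\in X_j$ lies on at least $d$ paths $\pi_i$ with $i<j$.
By part 2 again, $x$ is the last node of each of them that reaches $u_j$.
So every node of the union has at least $d$ incidences in $\partial U$.
\end{proof}

For the upper bound, note that the nodes of $\pi_i$ that reach a given node $v$ form a prefix of $\pi_i$.
Let $a_i(v)$ be the number of nodes in this prefix, and set
$$\Phi(v):=\sum_{i=1}^p a_i(v)\le m.$$
If $u\preceq v$, then $a_i(u)\le a_i(v)$ for every $i$.

\begin{lemma}[Frontier Upper Bound]\label{lem:upper}
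Let $U$ be a nonempty set of nodes that all reach a node $z$.
\begin{enumerate}
\item If some node $w$ reaches all of $U$ and $\Phi(z)-\Phi(w)\le\Delta$, then $|\partial U|\le p+\Delta$.
\item If $|U|=k^2$ for a positive integer $k$, and $\Phi(z)-\Phi(u)\le\Delta$ for all $u\in U$, then $|\partial U|\le k(p+\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of incidences of $\partial U$ on $\pi_i$ is at most the number of distinct values that $a_i$ takes on $U$.

In part 1, these values lie between $a_i(w)$ and $a_i(z)$, so there are at most $1+a_i(z)-a_i(w)$ of them.
In part 2, at most $k$ of the values exceed $a_i(z)-k$, and every other value comes from a node $u$ with $a_i(z)-a_i(u)\ge k$. So their number is at most
$$k+\frac1k\sum_{u\in U}\big(a_i(z)-a_i(u)\big).$$
In both parts, summing over $i$ gives the claim.
\end{proof}

\subsection{Finding a Crowded Interval}

Fix an integer $\lambda$ with $1\le\lambda\le\ell$, and let $\Delta:=10p\lambda$.
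The \emph{level} of a rich node $v$ is $\lceil\Phi(v)/\Delta\rceil$, so $\Phi$ varies by less than $\Delta$ within a level.
Let $A(v)$ be the set of rich nodes on the level of $v$ that reach $v$. This set contains $v$.

\begin{lemma}[Crowded Interval]\label{lem:interval}
Suppose that $|A(v)|<2^\lambda$ for every rich node $v$.
Then there are rich nodes $w,z$ on the same level such that at least $d$ rich nodes $u$ satisfy $w\preceq u\preceq z$.
\end{lemma}

\begin{proof}
Label each rich node $v$ by its level together with $\lfloor\log_2|A(v)|\rfloor$.
The number of labels is at most
$$\lambda\left(\frac m\Delta+1\right)=\frac{m}{10p}+\lambda\le\frac{m}{5p}.$$
Start with the incidences at rich nodes, and on each path discard the first incidence with each label.
By Lemma \ref{lem:rich}, at least $m/2-m/5\ge 2dn$ incidences remain, so some node $z$ keeps at least $2d$ of them.
Each of the corresponding paths contains a rich node $u\prec z$ with the same label as $z$.
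Choose one such $u$ from each of $2d$ of these paths. The chosen nodes are distinct, because the paths already share $z$.

Equality of labels gives $A(u)\subseteq A(z)$ and $|A(u)|>|A(z)|/2$ for each chosen $u$.
By averaging, some $w\in A(z)$ belongs to at least $d$ of these $2d$ sets $A(u)$.
\end{proof}

\subsection{Completing the Proof}

\begin{lemma}\label{lem:main}
We have $k\ell d^2\le 11p\lambda$ for each of the following two choices of $k$ and $\lambda$:
\begin{enumerate}
\item[(a)] $k=\min\{d,\ell\}$ and $\lambda=1+\lfloor\log_2 n\rfloor$;
\item[(b)] $k=\min\{d,\lfloor\sqrt\ell\rfloor\}$ and $\lambda=1+\lfloor3\log_2 k\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:lower}, applied to a single rich node $u$, gives $\ell d^2\le|\partial\{u\}|\le p$. This suffices if $k\le\lambda$.
So assume $\lambda<k\le\ell$, and define $\Delta=10p\lambda$, the levels, and the sets $A(v)$ as above.
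It is enough to show that $k\ell d^2\le p+\Delta$.

\begin{itemize}
\item \textbf{Case 1: there are rich nodes $w,z$ on one level, and a set $U$ of $k$ rich nodes, with $w\preceq u\preceq z$ for all $u\in U$.}

Since $k\le\min\{d,\ell\}$, Lemma \ref{lem:lower} applies to $U$. Together with part 1 of Lemma \ref{lem:upper}, it gives
$$k\ell d^2\le|\partial U|\le p+\Delta.$$

\item \textbf{Case 2: there are no such $w,z,U$.}

Since $k\le d$, Lemma \ref{lem:interval} shows that some rich node $z$ has $|A(z)|\ge2^\lambda$.
Under choice (a) this is impossible, as $2^\lambda>n$.
Under choice (b) it gives $|A(z)|>k^3$.

The set $A(z)$ has no chain of $k$ nodes, since that chain and its two ends would put us in Case 1.
Group the nodes of $A(z)$ by the size of the longest chain in $A(z)$ ending at them.
This splits $A(z)$ into fewer than $k$ antichains (Mirsky's argument \cite{Mir71}), so $A(z)$ contains an antichain $U$ of exactly $k^2\le\ell$ nodes.
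Lemma \ref{lem:lower} and part 2 of Lemma \ref{lem:upper} give
\[k^2\ell d^2\le|\partial U|\le k(p+\Delta).\qedhere\]
\end{itemize}
\end{proof}

It remains to substitute $d=\Theta(m/n)$ and $\ell=\Theta(m/p)$.

\begin{proof}[Proof of Theorem \ref{thm:nolog}]
Use choice (b). As $\gamma<1$ is fixed, $\lambda\le O(k^{1-\gamma})$, and so $k^\gamma\ell d^2\le O(p)$.
If $k=d$, this reads $m^{3+\gamma}\le O(n^{2+\gamma}p^2)$.
If $k=\lfloor\sqrt\ell\rfloor$, it reads $m^{3+\gamma/2}\le O(n^2p^{2+\gamma/2})$.
Taking roots gives the first two terms of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Use choice (a).
If $k=d$, we get $m^4\le O(n^3p^2\log n)$.
If $k=\ell$, we get $m^4\le O(n^2p^3\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bl}]
Write
$$B(a,b):=n+n\left(\frac{p}{\sqrt n}\right)^{a}+n^2\left(\frac{p}{n^2}\right)^{b}.$$
Theorem \ref{thm:nolog} with $\gamma=3/4$ says that $|E(H)|\le O(B(8/15,\,19/27))$.
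If $0\le a\le a'$ and $b\ge b'$, then $B(a,b)\le2B(a',b')$, because $y^a\le1+y^{a'}$ for all $y>0$ and because $p\le n^2$.

With the $o(1)$ terms dropped, the two bounds of Theorem \ref{thm:bl} are $O(B(\frac{2}{3+\alpha},\alpha))$ and $O(B(0.56,\,0.7))$.
Both follow, since
\[\frac{8}{15}<\frac{2}{3+\alpha}<0.56\qquad\text{and}\qquad\frac{19}{27}>0.703>\alpha>0.7.\qedhere\]
\end{proof}

\end{document}
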